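\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{An elementary proof of sharp permutation anticoncentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Match $n$ distinct real numbers with a multiset $B$ of $n$ real coefficients uniformly at random, and add up the products. Hunter, Pohoata, and Zhu proved that every value of this sum has probability at most $n^{-1+o(1)}M(B)^{-1/2}$, where $M(B)$ is a statistic of the multiplicities in $B$. Their proof rests on Hal\'asz's inequality, an energy estimate from incidence geometry, and a theorem of Pawlowski.

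We give a short, self-contained proof that uses nothing deeper than Parseval's identity. The method also removes the factor $n^{o(1)}$, and so gives the right order of magnitude for every multiplicity profile. For distinct coefficients the bound is $O(n^{-5/2})$.
\end{abstract}
\maketitle

\section{Introduction}

Let $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$ be multisets of real numbers, let $\pi$ be a uniformly random permutation of $[n]$, and put
\[S=\sum_{i=1}^n a_ib_{\pi(i)}.\]
How large can $Q[S]=\sup_x\P[S=x]$ be? Geometrically, we are asking what proportion of the rearrangements of one vector can lie on a hyperplane normal to another. If $A$ is a set and the $b_i$ are not all equal, then Pawlowski \cite{Paw} found the optimal bound, which is of order $1/n$.

Hunter, Pohoata, and Zhu \cite{HPZ} showed how this bound improves when $B$ has fewer repetitions. If the distinct elements of $B$ have multiplicities $\mu_1\ge\dots\ge\mu_\ell$, write
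\[M(B)=\sum_{i=1}^\ell(i-1)^2\mu_i.\]
Their main result is the following.

\begin{thm}[Hunter--Pohoata--Zhu]\label{thm:hpz}
If $A$ is a set and $M(B)>0$, then
\[Q[S]\le\frac{1}{n^{1-o(1)}\sqrt{M(B)}}.\]
\end{thm}

The purpose of this note is to prove Theorem~\ref{thm:hpz} from first principles. With one further conditioning step, the same proof eliminates the $o(1)$.

\begin{thm}\label{thm:sharp}
If $A$ is a set and $M(B)>0$, then
\[Q[S]\lesssim\frac{1}{n\sqrt{M(B)}}.\]
\end{thm}

When $B$ is also a set, this reads $Q[S]\lesssim n^{-5/2}$, a bound asked for in the concluding section of \cite{HPZ}. The best earlier estimate that we know of in this case is $O(n^{-5/2}\log n)$, due to Do, Nguyen, Phan, Tran, and Vu \cite{DNPTV}. The corresponding step in the classical Littlewood--Offord problem was taken by S\'ark\"ozy and Szemer\'edi \cite{SS}, who removed the logarithmic factor from the Erd\H{o}s--Moser bound for random subset sums of distinct numbers.

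As in \cite{HPZ}, we pass through a statement in which both multisets may have repetitions.

\begin{thm}\label{thm:two}
There is an absolute constant $c>0$ such that, whenever $K=M(A)M(B)$ is positive,
\[Q[S]\lesssim\sqrt{n/K}+\exp\bigl(-cK^{1/3}/n\bigr).\]
\end{thm}

Since $K\le n^6$, the second term is dominated by the first once $K\ge C(n\log n)^3$ for a suitable constant $C$. Thus Theorem~\ref{thm:two} contains the other theorem of \cite{HPZ}, which states that $Q[S]\lesssim_\varepsilon(\log n)^2\sqrt{n/K}$ when $K\ge n^{3+\varepsilon}$.

An example from \cite{HPZ} shows that Theorem~\ref{thm:sharp} is optimal up to the constant for every choice of multiplicities. Take $A=\{0,\dots,n-1\}$, and let $B$ contain $i-1$ with multiplicity $\mu_i$. Then $S$ is integer-valued with variance $O(n^2M(B))$, and Chebyshev's inequality gives a matching lower bound on $Q[S]$.

\smallskip

The proof in \cite{HPZ} combines several rounds of random sampling with three external theorems: Hal\'asz's inequality \cite{Hal}, an energy estimate of Roche-Newton and Rudnev \cite{RNR} based on the Guth--Katz incidence theorem, and Pawlowski's bound, which uses the Sperner property of Bruhat orders. We need none of these theorems. Our argument, given in Section~\ref{sec:proofs}, consists of three short lemmas, each proved in full.

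All three have antecedents. Lemma~\ref{lem:fourier} is, up to the constant, a consequence of an inequality of Roos \cite[Section~1.4]{Roos}; we prove it by a direct induction. Lemma~\ref{lem:products} is an averaged form of the argument, comparing a smallest gap with a diameter, that Pohoata \cite[Lemma~5.1]{Poh} used in counting the distinct values of $S$. In Lemma~\ref{lem:level}, the use of level sets goes back to Hal\'asz \cite{Hal}, and playing Parseval's identity against the growth of sumsets follows Nguyen and Vu \cite{NV}. The inverse theorem of \cite{NV} was adapted to permutation sums in \cite{DNPTV}, which is the earlier work closest to ours in method. What we add is that the smallest-gap argument can be run directly in the seminorm attached to a level set. This makes both incidence geometry and structure theory unnecessary, and it allows all multiplicities to be handled at once.

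\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $t_+=\max(t,0)$. The relation $f\lesssim g$ means that $f\le Cg$ for a constant $C$, which is absolute unless a subscript indicates otherwise, and $f\asymp g$ means $f\lesssim g\lesssim f$.

\section{Proofs}\label{sec:proofs}

Fix a finitely generated additive subgroup $G$ of $\R$ containing all the products $a_ib_j$. Then $G\cong\Z^d$ for some $d$, so the characters $\chi$ of $G$ form a torus $(\R/\Z)^d$. Integrals over $\chi$ are taken with respect to the uniform probability measure. Setting $\varphi(\chi)=\E[\chi(S)]$, we have $\P[S=x]=\int\varphi(\chi)\overline{\chi(x)}\,d\chi$ for $x\in G$, and therefore
\begin{equation}\label{eq:inversion}
Q[S]\le\int|\varphi|\,d\chi.
\end{equation}
We first bound $\varphi$ in terms of the amounts by which a transposition can change $S$.

\begin{lem}\label{lem:fourier}
For every character $\chi$, we have $|\varphi(\chi)|\le e^{-D/(128n^3)}$, where
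\[D=\sum_{i,i',j,j'\in[n]}\bigl|1-\chi\bigl((a_i-a_{i'})(b_j-b_{j'})\bigr)\bigr|^2.\]
\end{lem}

\begin{proof}
We induct on $n$, the case $n=1$ being trivial. For $n\ge2$, choose a uniformly random two-element set $I=\{i,i'\}\subseteq[n]$ independently of $\pi$, and let $J=\pi(I)=\{j,j'\}$. Then $I$ and $J$ are independent and uniform. Let $L$ be the sum of those terms of $D$ that involve an index of $A$ in $I$ or an index of $B$ in $J$, and put
\[z=(a_i-a_{i'})(b_j-b_{j'}),\qquad u=\frac{|1-\chi(z)|^2}{8},\qquad v=\frac{L}{128n^3}.\]
Given $I$ and $J$, the contributions of $I$ and of $[n]\setminus I$ to $S$ are independent, so $\E[\chi(S)\mid I,J]$ splits into two factors. The two bijections $I\to J$ give sums differing by $z$, so the first factor has modulus $|1+\chi(z)|/2=\sqrt{1-2u}\le1-u$. The second has modulus at most $e^{-(D-L)/(128n^3)}$, by induction if $n\geq 3$ and because $L=D$ if $n=2$. Hence
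\[|\varphi(\chi)|\le e^{-D/(128n^3)}\,\E[(1-u)e^v].\]
The sum $L$ has at most $8n^3$ terms, each at most $4$, so $0\le v\le1/4$ and $(1-u)e^v\le1+2v-u$. Each term of $D$ appears in $L$ with probability at most $8/n$, so
\[\E[2v]\le\frac{D}{8n^4}\le\frac{D}{8n^2(n-1)^2}=\E[u].\]
Thus $\E[(1-u)e^v]\le1$, which completes the induction.
\end{proof}

The next lemma takes the place of the incidence geometry in \cite{HPZ}.

\begin{defn}
A \emph{seminorm} on $G$ is a function $\norm{\cdot}\colon G\to[0,\infty)$ such that $\norm{0}=0$ and $\norm{z\pm z'}\le\norm{z}+\norm{z'}$ for all $z,z'\in G$. Its \emph{unit ball} is $\{z\in G:\norm{z}\le1\}$.
\end{defn}

\begin{lem}\label{lem:products}
Let $\norm{\cdot}$ be a seminorm on $G$ whose unit ball has at most $N$ elements. Let $X$ and $Y$ be finite sets of nonzero reals with $xy\in G$ for all $(x,y)\in X\times Y$, and let $w=|X||Y|$. Then
\[\sum_{x\in X,\,y\in Y}\norm{xy}^2\gtrsim\min(w,\,w^3/N^2).\]
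\end{lem}

\begin{proof}
Assume $w>0$, and let $\delta$ be the average of $\norm{xy}$ over $X\times Y$. By Cauchy--Schwarz, it is enough to show that $\delta\gtrsim\min(1,w/N)$.

Let $X'$ consist of those $x\in X$ for which the average of $\norm{xy}$ over $y\in Y$ is at most $2\delta$, and define $Y'\subseteq Y$ symmetrically. By Markov's inequality, $|X'||Y'|\ge w/4$. Let $g=x_1-x_2$ be the difference of a closest pair of distinct elements of $X'\cup\{0\}$, and let $h$ be an element of $Y'$ of largest absolute value. Define $f\colon X\times Y\to G$ by
\[f(x,y)=3hx+gy.\]
Since $\norm{f(x,y)}\le3\norm{xh}+\norm{x_1y}+\norm{x_2y}$, the average of $\norm{f}$ over $X\times Y$ is at most $10\delta$. In particular, $\norm{f}>80\delta$ for at most $w/8$ pairs. On the other hand, the numbers $3hx$ with $x\in X'\cup\{0\}$ are at least $3|gh|$ apart, while $|gy|\le|gh|$ for $y\in Y'$. So $f$ is injective and nonzero on $X'\times Y'$. We obtain a finite set $Z\subseteq G\setminus\{0\}$ of at least $w/8$ elements, each of seminorm at most $80\delta$.

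Let $k=\lfloor8N/w\rfloor+1$. Since $|U+V|\ge|U|+|V|-1$ for nonempty finite $U,V\subseteq\R$, the $k$-fold sumset of $Z\cup\{0\}$ has at least $k|Z|>N$ elements. One of them lies outside the unit ball, so $80k\delta>1$. This gives $\delta\gtrsim\min(1,w/N)$.
\end{proof}

We now apply these two lemmas to the level sets of $\varphi$.

\begin{lem}\label{lem:level}
There is an absolute constant $c>0$ such that, if $K=M(A)M(B)>0$ and $\eta=\exp(-cK^{1/3}/n)$, then
\[\int(|\varphi|-\eta)_+\,d\chi\lesssim\sqrt{n/K}.\]
\end{lem}

\begin{proof}
For $s>0$, let $\tau=\tau(s)$ be the measure of $T=\{\chi:|\varphi(\chi)|\ge e^{-s}\}$. It is positive, as $T$ contains a neighborhood of the trivial character. Define
\[\norm{z}=\Bigl(\frac1\tau\int_T|1-\chi(z)|^2\,d\chi\Bigr)^{1/2}.\]
This is a seminorm on $G$, because $|1-\chi(z\pm z')|\le|1-\chi(z)|+|1-\chi(z')|$. If $\norm{z}\le1$, then $\operatorname{Re}\int_T\chi(z)\,d\chi\ge\tau/2$. Parseval's identity gives $\sum_{z\in G}|\int_T\chi(z)\,d\chi|^2=\tau$, so the unit ball has at most $4/\tau$ elements.

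By Lemma~\ref{lem:fourier}, we have $D\le128sn^3$ for every $\chi\in T$. Averaging over $T$ and then choosing the best of the $n^2$ pairs $(i',j')$, we find $a\in A$ and $b\in B$ such that
\begin{equation}\label{eq:small}
\sum_{i,j\in[n]}\norm{(a_i-a)(b_j-b)}^2\le128sn.
\end{equation}
Split the nonzero differences $a_i-a$, counted with multiplicity, into sets $X_1,X_2,\dots$, where $X_p$ consists of those that occur at least $p$ times. If $\ell_p$ values occur at least $p$ times in $A$, then $|X_p|\ge\ell_p-1$, and so
\[M(A)=\sum_p\sum_{i=1}^{\ell_p}(i-1)^2\le\sum_p|X_p|^3.\]
Split the nonzero differences $b_j-b$ into sets $Y_1,Y_2,\dots$ in the same way, and let $w_{pq}=|X_p||Y_q|$. Applying Lemma~\ref{lem:products} to each pair $X_p,Y_q$, we deduce from \eqref{eq:small} that
\[\sum_{p,q}\min(w_{pq},\,\tau^2w_{pq}^3)\lesssim sn.\]
The $w_{pq}$ that are at most $1/\tau$ therefore have sum of cubes $O(sn/\tau^2)$. The others have sum $O(sn)$, and hence sum of cubes $O((sn)^3)$. Consequently, for an absolute constant $C$,
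\[K\le\sum_{p,q}w_{pq}^3\le C\frac{sn}{\tau^2}+C(sn)^3.\]
Take $c=(2C)^{-1/3}$ and $s_0=cK^{1/3}/n$. For $s\le s_0$ the last term is at most $K/2$, so $\tau(s)\lesssim\sqrt{sn/K}$. As $\eta=e^{-s_0}$, we conclude that
\[\int(|\varphi|-\eta)_+\,d\chi=\int_0^{s_0}\tau(s)e^{-s}\,ds\lesssim\sqrt{n/K}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Combine \eqref{eq:inversion} with Lemma~\ref{lem:level}, using $|\varphi|\le(|\varphi|-\eta)_++\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hpz}]
Write $m=M(B)$, and let $\mu_1$ be the largest multiplicity in $B$, so that $n-\mu_1\le m\le n^3$. Since $M(A)\asymp n^3$, Theorem~\ref{thm:two} gives
\[Q[S]\lesssim\frac1{n\sqrt m}+\exp(-c'm^{1/3})\]
for an absolute constant $c'>0$. If $c'm^{1/3}\ge3\log n$, then the first term dominates and we are done.

Otherwise $m\lesssim(\log n)^3$. Set aside the $\mu_1$ copies of a most frequent value of $B$, together with one element $b$ of a different value, and condition on the partners in $A$ of all the other elements of $B$. Now $S$ is an injective function of the partner of $b$, which is uniform on $\mu_1+1$ distinct numbers. Hence
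\begin{equation}\label{eq:trivial}
Q[S]\le\frac1{\mu_1+1}\lesssim\frac1n\lesssim\frac{(\log n)^{3/2}}{n\sqrt m},
\end{equation}
as required.
\end{proof}

This completes the proof of both theorems of \cite{HPZ}. The only loss came in the last inequality of \eqref{eq:trivial}, and we can avoid it by using the arguments for the two cases together.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By the preceding proof, we may assume that $n$ is large and that $5<m\le n/4$. Translating $B$ only translates $S$, so we may also assume that $0$ is the most frequent value in $B$. Then $B$ has at least $3$ and at most $n/4$ nonzero elements.

Remove from $B$, one after the other, two multisets $B_1$ and $B_2$, each consisting of $\lfloor n/4\rfloor$ zeros and one copy of a currently least frequent nonzero value. Call the remainder $B_3$. At least $n/4$ zeros remain, so $0$ is a most frequent value throughout. If there are $\ell$ distinct values before a removal, then the removal lowers $M$ by $(\ell-1)^2$ and leaves $M\ge\max(1,(\ell-2)^2)\ge(\ell-1)^2/4$. Each removal thus divides $M$ by at most $5$, and $M(B_3)\ge m/25$.

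Condition on the subsets $A_1,A_2,A_3$ of $A$ that are matched with $B_1,B_2,B_3$. Then $S=S_1+S_2+S_3$, where the $S_r$ are independent permutation sums; write $\varphi_r(\chi)=\E[\chi(S_r)]$. Each of $S_1$ and $S_2$ is uniform on more than $n/4$ values, so $\int|\varphi_1\varphi_2|\,d\chi\le4/n$ by Cauchy--Schwarz and Parseval. Apply Lemma~\ref{lem:level} to $A_3$ and $B_3$. As $A_3$ is a set with $|A_3|\asymp n$, the resulting $\eta$ is at most $\exp(-c''m^{1/3})\lesssim m^{-1/2}$, where $c''>0$ is absolute. As in \eqref{eq:inversion}, the conditional probability of any value of $S$ is at most
\[\int|\varphi_1\varphi_2\varphi_3|\,d\chi\le\int(|\varphi_3|-\eta)_+\,d\chi+\eta\int|\varphi_1\varphi_2|\,d\chi\lesssim\frac1{n\sqrt m}.\]
Averaging over $A_1,A_2,A_3$ proves the theorem.
\end{proof}

\section{Concluding Remarks}

The exponential term in Theorem~\ref{thm:two} cannot be dropped, as a variant of an example in \cite{HPZ} shows. For $n$ even and $1\le k\le n/4$, form $A$ and $B$ by padding $[n/2]$ and $[k]$ with zeros. Then $K^{1/3}/n\asymp k$ and $\P[S=0]\ge4^{-k}$. Taking $k=\lfloor\frac12\log n\rfloor$, we see that $(n\log n)^3$ is the correct order of the threshold on $K$ beyond which $Q[S]\lesssim\sqrt{n/K}$ always holds.

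All of our proofs remain valid for complex $a_i$ and $b_j$. The group $G$ is still free abelian, the choice of $g$ and $h$ in Lemma~\ref{lem:products} involves only absolute values, and the inequality $|U+V|\ge|U|+|V|-1$ holds in $\mathbb{C}$, as one sees from the lexicographic order.

Finally, Hunter, Pohoata, and Zhu conjecture that $Q[S]\le(12/\sqrt{2\pi}+o(1))n^{-5/2}$ whenever $A$ and $B$ are both sets of real numbers. Theorem~\ref{thm:sharp} confirms the order of magnitude. Each of our three lemmas loses a constant factor, however, and we do not obtain the conjectured leading constant.

\end{document}
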